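\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill\qed\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\cal F}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calR}{{\cal R}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}

\begin{document}
\title{What survives of perfectness and acyclicity:\\
the homology of localizations of acyclic groups}
\author{Claude}
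\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'{\i}guez, Scherer, and Viruel showed that a localization of an
acyclic group need not be perfect. We determine all the homology
types of such localizations. There is one acyclic group, with a
finite classifying space, whose localizations realize the homology
type of every connected space $Y$ with $H^1(Y;\Z)=0$, and no other
homology type arises from any acyclic group or space. In particular,
an abelian group $A$ is the abelianization of a localization of a
perfect group if and only if $\Hom(A,\Z)=0$. For Berrick and
Casacuberta's universal acyclic group the same condition describes
the direct summands of the homology of its localizations.
\end{abstract}

\section{Introduction}

Farjoun asked whether localization functors send perfect groups to
perfect groups, see \cite{Cas}. Negative answers were found by
Badzioch and Feshbach \cite{BF} and by Rodr\'{\i}guez, Scherer, and
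Viruel \cite{RSV}. The latter authors consider the universal acyclic
group $\F$ of Berrick and Casacuberta \cite{BC} and its free factor
$$
\calH=\langle\, x_1,x_2,\dots \mid x_k=[x_{2k},x_{2k+1}],\ k\geq 1\,\rangle .
$$
They prove that the localization of $\calH$ away from a prime $p$
maps onto the Pr\"ufer group $\Z_{p^\infty}$, and deduce that
homotopical localizations do not preserve acyclic spaces. Later
Prze\'zdziecki \cite{P1} constructed localizations of the Mathieu
group $M_{11}$ with arbitrarily large abelianization. In both
\cite{RSV} and \cite{P1} the abelian quotient which is exhibited has
the form $R/\Z$, where the ring $R$ is a localization of $\Z$. These
examples leave open the extent of the failure.

\medskip

\noindent {\bf Question}: Which abelian groups are abelianizations of
localizations of perfect groups? What can the homology of a
localization of an acyclic group, or of an acyclic space, be?

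\medskip

One restriction follows at once from \cite[Lemma~2.3]{RSV}: the first
integral cohomology group has to vanish. We show that there is no
other, and that a single finitely presented group accounts for all
the possibilities. Homology is always taken with integer
coefficients, and two spaces have the same {\it homology type} if
they are joined by a zigzag of homology equivalences.

\bigskip

\noindent {\bf Theorem \ref{main}}
{\it There is an acyclic group $E$ with a finite classifying space
such that, for every connected CW-complex $Y$, the following are
equivalent:
\begin{enumerate}[\rm (a)]
\item $H^1(Y;\Z)=0$;
\item $Y$ has the homology type of $B(LE)$ for some localization
functor $L$ in the category of groups;
\item $Y$ has the homology type of a localization of the space $BE$;
\item $Y$ has the homology type of a localization of some acyclic
space.
\end{enumerate}}

\medskip

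\noindent {\bf Corollary \ref{sequences}}
{\it A sequence $A_1,A_2,\dots$ of abelian groups is the reduced
homology of a localization of an acyclic group if and only if
$\Hom(A_1,\Z)=0$. An abelian group $A$ is the abelianization of a
localization of a perfect group if and only if $\Hom(A,\Z)=0$.}

\bigskip

Another consequence is that every simply connected space is the plus
construction of a localization of the finite acyclic complex $BE$.
The group $E$ cannot be replaced by an arbitrary non-trivial acyclic
group, and not even by $\calH$ (Examples~\ref{thompson} and
\ref{double}). For the two groups studied in \cite{RSV} we
nevertheless obtain every admissible sequence as a direct summand.

\bigskip

\noindent {\bf Theorem \ref{universal}}
{\it Let $H$ be $\calH$ or $\F$, and let $A_1,A_2,\dots$ be abelian
groups. There is a localization functor $L$ such that $A_n$ is a
direct summand of $H_n(LH)$ for all $n\geq 1$ if and only if
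$\Hom(A_1,\Z)=0$.}

\bigskip

Our functors are not localizations at sets of primes. We embed a
Kan--Thurston group for $Y$, by a homology equivalence, in a group
$G$ whose non-trivial endomorphisms are all inner and which receives
only one non-trivial homomorphism from $E$ up to conjugation. Groups
with so few endomorphisms were used to localize finite simple groups
by G\"obel, Rodr\'{\i}guez, and Shelah \cite{GRS}, and the idea of
producing them from rigid graphs and Bass--Serre theory is due to
Prze\'zdziecki \cite{P2}. His construction rests on finite subgroups,
which are not available here: if $G_{ab}$ maps onto $\Z/p$ for every
prime $p$, then $G$ must be torsion-free. We use instead commuting
acyclic subgroups of wreath products. They also have fixed points in
the relevant trees, and they contribute nothing to homology.

Related realization problems for localizations are treated in
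\cite{FR}, which deals with centers. The homology of the
rationalization of a free group is computed in \cite{Iv}, and an
up-to-date account of the preservation questions is given in
\cite{IK}.

\section{Restrictions on localizations of perfect groups}

A homomorphism $\eta:H\to G$ is a {\it localization} if composition
with $\eta$ is a bijection $\Hom(G,G)\to\Hom(H,G)$. These are exactly
the coaugmentations $H\to LH$ of localization functors
\cite[Lemma~2.1]{Cas}. More generally every homomorphism
$f:H\to H'$ determines a localization functor $L_f$. It sends $f$ to
an isomorphism, and $G\to L_fG$ is an isomorphism whenever $G$ is
{\it $f$-local}, that is, whenever $\Hom(H',G)\to\Hom(H,G)$ is
bijective. For localizations of pointed spaces we refer to
\cite{Far}. The pointed mapping space from $BH$ to $BG$ is weakly
equivalent to the set $\Hom(H,G)$. Hence, if $\eta$ is a localization
of groups, then $B\eta$ is a localization of spaces.

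The first part of the next result is \cite[Lemma~2.3]{RSV}, and the
second is its analogue for spaces.

\begin{proposition}
\label{obstruction}
If $H$ is perfect and $H\to G$ is a localization, then
$\Hom(G_{ab},G)=1$; in particular $\Hom(G,\Z)=0$. If $X$ is an
acyclic space and $X\to Y$ is a localization, then $Y$ is connected
and $H^1(Y;\Z)=0$.
\end{proposition}

\begin{proof}
An endomorphism of $G$ with abelian image is trivial on $H$, hence
trivial. If $G$ mapped onto $\Z$, a section would provide a
non-trivial one.

Two pointed self-maps of $Y$ which agree on $X$ up to homotopy are
homotopic. Applied to the map which collapses all the components
other than that of the base point, this shows that $Y$ is connected.
If $H^1(Y;\Z)\neq0$, there is a composite $Y\to S^1\to Y$ which is
non-trivial on fundamental groups. It is null-homotopic on $X$, a
contradiction.
\end{proof}

Particular acyclic groups are subject to further restrictions.

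\begin{example}
\label{thompson}
{\rm Thompson's group $V$ is simple and contains $\Q/\Z$ \cite{Hig},
and it is acyclic \cite{SW}. A non-trivial localization $G$ of $V$
therefore contains $\Q/\Z$, to which every non-zero abelian group
maps non-trivially. By Proposition~\ref{obstruction}, all
localizations of $V$ are perfect.}
\end{example}

\begin{example}
\label{double}
{\rm Eliminating $x_1$ from the presentation of $\calH$ shows that
$\calH\cong\calH*\calH$. By functoriality, $A=H_n(L\calH)$ has
$A\oplus A$ as a direct summand, for any $L$ and any $n\geq1$. Thus
$A$ is never finite and non-zero, and direct summands cannot be
replaced by isomorphisms in Theorem~\ref{universal}.}
\end{example}

\section{Tame groups}

The groups we shall construct have large quotients, and none of these
may map back non-trivially. This section provides a way to ensure it.

We use the basic facts on groups acting on trees from \cite{Ser}. All
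actions are without inversions, and $|g|$ is the translation length
of $g$. An action is {\it $1$-acylindrical} if no non-trivial element
fixes two distinct edges. A subgroup $U$ of $W$ is {\it malnormal} if
$U\cap wUw^{-1}=1$ for all $w\in W\setminus U$. An amalgam along a
subgroup which is malnormal in both factors, for instance a free
product, acts $1$-acylindrically on its Bass--Serre tree.

\begin{lemma}
\label{tree}
Let a torsion-free group act $1$-acylindrically on a tree.
\begin{enumerate}[\rm (a)]
\item The stabilizer of a line is cyclic and acts faithfully on it by
translations.
\item If the axes of two hyperbolic elements $g,h$ share a segment of
length at least $|g|+|h|+2$, then $g$ and $h$ commute, and so have
the same axis.
\item The centralizer of a hyperbolic element is cyclic. The
centralizer of an elliptic element $g\neq1$ fixes $\Fix(g)$
pointwise.
\item Suppose that the edge stabilizers are free and that $g\neq1$
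centralizes a non-trivial perfect subgroup $P$. Then $\Fix(g)$ is a
single vertex, and $\Fix(h)=\Fix(g)$ for all $1\neq h\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of a line embeds in the infinite dihedral group, which
gives (a). In (b) we may assume that $g$ and $h$ translate in the
same direction. Then $gh$ and $hg$ agree on the first two edges of
the segment, so they are equal. For (c), the centralizer preserves
the axis in the first case, and in the second it preserves $\Fix(g)$,
which is a vertex or an edge. In (d), part (c) shows that $g$ is
elliptic and that $P$ fixes $\Fix(g)$. As $P$ is not free, $\Fix(g)$
contains no edge. By (c) again, $g$ fixes $\Fix(h)$.
\end{proof}

The following is a version for trees, with large exponents, of a
theorem of Lyndon and Sch\"utzenberger on free groups \cite{LS}.

\begin{lemma}
\label{powers}
Let a torsion-free group act $1$-acylindrically on a tree, and
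suppose that $x^py^qz^r=1$, where $p,q,r$ have absolute value at
least $24$. Then $\langle x,y,z\rangle$ fixes a vertex or is cyclic.
\end{lemma}

\begin{proof}
Put $g=x^p$ and $h=y^q$, so that $gh=z^{-r}$. After a cyclic
permutation we may assume that $\ell=|gh|$ is at least $|g|$ and
$|h|$. If $\ell=0$, then $g$, $h$, and $gh$ are elliptic and so fix a
common vertex. By Lemma~\ref{tree}(c) it is fixed by $x$, $y$, and
$z$.

Let $\ell>0$. Then $\ell\geq24$ and $|x|,|y|,|z|\leq\ell/24$. Thus
Lemma~\ref{tree}(b) applies to conjugates of $x,y,z$ as soon as their
axes share a segment of length at least $\ell/6$. Let $D$ be the axis
of $gh$ and $D'=g^{-1}D=hD$ that of $hg$. If $D=D'$, each of $g$ and
$h$ is trivial or has axis $D$. Then $x,y,z$ preserve $D$ and
generate a cyclic group.

Suppose that $D\neq D'$. The length $\omega$ of $D\cap D'$, taken to
be $0$ if the lines are disjoint, is then less than $\ell/6$. Orient
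the two axes in the direction of translation, and give them
coordinates whose origins are vertices at minimal distance from each
other. In these coordinates $g:D'\to D$ and $h:D\to D'$ are
translations by integers $s$ and $s'$ with $s+s'=\ell$. By symmetry
we may assume $s\geq\ell/2$. Let $e$ be a positively oriented edge of
$D$ within $[\omega,s-\omega]$. Then $g^{-1}e$ lies in the part
$(-\infty,-\omega]$ of $D'$. So $g^{-1}e$ points towards the
intersection of the two lines, or the bridge between them, while $e$
points away from it. Hence $g^{-1}e$ and $e$ are distinct and
coherently oriented, which means that $g$ is hyperbolic and that $e$
lies on its axis. The axis of $x$ therefore shares with $D$ a segment
of length $s-2\omega>\ell/6$. It follows that $x$ preserves $D$, so
$D'=D$, a contradiction.
\end{proof}

Consider the word
$$
R(z;a,b)=z^{24}(za)^{24}(zb)^{-47},
$$
in which $z$ has exponent sum one.

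\begin{definition}
{\rm A group $Q$ is {\it saturated} if for all $a,b\in Q$ the
equation $R(z;a,b)=1$ has a solution $z\in Q$. A group is {\it tame}
if each of its non-trivial saturated subgroups maps onto $\Z$.}
\end{definition}

Abelian groups are saturated, and so are products and quotients of
saturated groups. Thus tame groups are torsion-free, and
\begin{equation}
\label{null}
\Hom(Q,G)=1\quad\mbox{if $G$ is tame, $Q$ is saturated, and
$\Hom(Q,\Z)=0$.}
\end{equation}

\begin{proposition}
\label{tame}
A group which acts $1$-acylindrically on a tree with tame vertex
stabilizers is tame. A locally free group in which non-trivial
elements have cyclic centralizers is tame.
\end{proposition}

\begin{proof}
In both cases the group is torsion-free. Let $Q\neq1$ be a saturated
subgroup and $a,b\in Q$. Since $a$ and $b$ lie in
$\langle z,za,zb\rangle$, Lemma~\ref{powers} shows in the first case
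that $\langle a,b\rangle$ fixes a vertex or is cyclic. If $Q$
contains a hyperbolic element, this element is then central in $Q$,
and $Q\cong\Z$. Otherwise the fixed sets of the non-trivial elements
of $Q$ are finite subtrees which meet pairwise. They have a common
vertex, so $Q$ lies in a tame group and maps onto $\Z$.

In the second case we apply Lemma~\ref{powers} to a free action of
the free group $\langle z,a,b\rangle$. It shows that $Q$ is abelian,
hence infinite cyclic.
\end{proof}

\section{Malnormal subgroups from labelled graphs}

We describe subgroups of free products by graphs satisfying a strong
small cancellation condition. Let $W=Z_1*Z_2$. Its Bass--Serre tree
$T_W$ has edge set $W$, and the edge $g$ joins the vertex $gZ_1$ of
type $1$ to the vertex $gZ_2$ of type $2$. A {\it turn} in a tree is
an ordered pair of distinct edges with a common vertex. The {\it
label} of a turn $(g,g')$ of $T_W$ is $g^{-1}g'$. It is a non-trivial
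element of $Z_1$ or $Z_2$, and it is invariant under the action
of~$W$.

A {\it labelled graph} is a connected bipartite graph $\Delta$, with
vertices of types $1$ and $2$ and a base vertex $o$, together with
the following data for each vertex $v$ of type $i$: a subgroup $C_v$
of $Z_i$, and an element $\xi(v,e)\in Z_i$ for each edge $e$ at $v$.
A {\it turn} of $\Delta$ at $v$ is a triple $(e,y,e')$, where $e,e'$
are edges at $v$ and $y\in C_v$, with $e\neq e'$ or $y\neq1$. Its
{\it label} is $\xi(v,e)^{-1}y\,\xi(v,e')$. We require:
\begin{itemize}
\item[$(*)$] all labels are non-trivial, and distinct turns have
distinct labels.
\end{itemize}

Regard $\Delta$ as a graph of groups with vertex groups $C_v$ and
trivial edge groups. Let $U$ be its fundamental group and
$\widetilde\Delta$ its Bass--Serre tree. A path
$\alpha=y_0e_1y_1\cdots e_ky_k$ in this graph of groups has a value
$[\alpha]\in W$, obtained by replacing each edge $e$, traversed from
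$v$ to $v'$, by $\xi(v,e)\xi(v',e)^{-1}$. This defines a homomorphism
$U\to W$.

\begin{lemma}
\label{labelled}
\begin{enumerate}[\rm (a)]
\item The homomorphism $U\to W$ is injective, and $\widetilde\Delta$
embeds equivariantly in $T_W$, in such a way that each turn of
$\widetilde\Delta$ has the same label as its image in $\Delta$.
\item If $g\in W$ carries a turn of $\widetilde\Delta$ to a turn of
$\widetilde\Delta$, then $g\in U$.
\item If $C_v$ is trivial except for at most one vertex of each type
$i$, where it is malnormal in $Z_i$, then $U$ is malnormal in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $\widetilde\Delta$ is given by a path $\alpha$ from $o$ to
a vertex $v$ and an edge $e$ at $v$. Send it to the edge
$[\alpha]\xi(v,e)$ of $T_W$. This is an equivariant map of trees
which respects labels. As labels are non-trivial, it is locally
injective, hence injective. Since $U$ acts freely on the edges of
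$\widetilde\Delta$, we get (a).

The turns of $\Delta$ correspond to the $U$-orbits of turns of
$\widetilde\Delta$. By $(*)$ the two turns in (b) lie in the same
$U$-orbit, and (b) follows because $W$ acts freely on edges.

For (c), let $1\neq u\in U\cap gUg^{-1}$. If $u$ is hyperbolic, its
axis lies in $\widetilde\Delta\cap g\widetilde\Delta$, and $g\in U$
by (b). Otherwise its unique fixed vertex $v$ lies in both subtrees.
The vertices $v$ and $g^{-1}v$ of $\widetilde\Delta$ have the same
type and non-trivial stabilizers in $U$, so they are in the same
$U$-orbit. After multiplying $g$ on the right by an element of $U$ we
may assume that $gv=v$. The stabilizer $U_v$ is malnormal in $W_v$,
so $g\in U_v$.
\end{proof}

\begin{example}
\label{balanced}
{\rm Let $c_i\in Z_i$ have infinite order, and let $\Delta$ be a
finite wedge at $o$ of cycles of even length at least $6$, with all
$C_v$ trivial. Number the vertices $w$ by distinct positive integers
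$k(w)$. If $v$ has type $i$ and $e$ joins $v$ to $w$, put
$\xi(v,e)=c_i^{10^{k(w)}}$. The label of the turn from $w$ to $w'$
through $v$ has exponent $10^{k(w')}-10^{k(w)}$. This determines $w$
and $w'$, hence $v$, so $(*)$ holds.

The value of each cycle is conjugate to an alternating product of
non-trivial powers of $c_1$ and $c_2$. Both exponent sums are zero,
since each vertex of the cycle contributes once with each sign. Thus
the value lies in the normal closure of $c_1$ and also in that
of~$c_2$.}
\end{example}

\section{A Kan--Thurston construction}

\begin{definition}
{\rm A {\it block} is a non-trivial countable tame acyclic group in
which non-trivial elements have cyclic centralizers.}
\end{definition}

Our first example is modelled on the acyclic amalgam of two free
groups of Baumslag, Dyer, and Heller \cite{BDH}.

\begin{lemma}
\label{finiteblock}
There is a block with a finite classifying space.
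\end{lemma}

\begin{proof}
Take $Z_i=\langle c_i\rangle$ and a wedge of four hexagons in
Example~\ref{balanced}. For $i=1,2$, multiply by $c_i$ one element
$\xi(v,e)$ of type $i$ on the $i$-th hexagon. The exponents of the
labels change by at most one, so $(*)$ still holds. We obtain a
malnormal subgroup $U$ of the free group $W$, with a basis
$u_1,\dots,u_4$ whose classes in $H_1(W)$ are
$\pm c_1,\pm c_2,0,0$. Amalgamate two copies of $W$ along the
automorphism of $U$ which exchanges $u_1$ with $u_3$ and $u_2$ with
$u_4$. The resulting group has a finite classifying space and is
acyclic by the Mayer--Vietoris sequence. It is a block by
Proposition~\ref{tame} and Lemma~\ref{tree}(c).
\end{proof}

Given a block $M$, call a group {\it $M$-indicable} if each of its
non-trivial subgroups has a non-trivial homomorphism to $M$. Such a
group is tame. The class of $M$-indicable groups is closed under
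subgroups, products, and extensions, and it contains the free groups.
It contains any free product of copies of $M$, since the folding map
to $M$ has free kernel. For the same reason it is closed under free
products with free groups.

We need the theorem of Kan and Thurston \cite{KT} within this class.
The construction below is essentially Maunder's \cite{Mau}, see also
\cite{BDH}.

\begin{proposition}
\label{KT}
For every block $M$ and every connected CW-complex $Y$ there are an
$M$-indicable group $K$ and a homology equivalence $BK\to Y$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is a simplicial complex. By induction on $n$
we construct an acyclic complex $T(\sigma)$ for each simplex $\sigma$
of the skeleton $Y^{(n)}$. For a subcomplex $Z$ we write $T(Z)$ for
the union of the $T(\sigma)$ with $\sigma\subseteq Z$. The induction
hypothesis is that $T(Z)$ is connected, aspherical, and
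$\pi_1$-injective in $T(Y^{(n)})$ for every connected
$Z\subseteq Y^{(n)}$, and that $K_n=\pi_1T(Y^{(n)})$ is embedded in
an acyclic $M$-indicable group $C_n$. For $n=1$ take $T(Z)=Z$, and
embed the free group $K_1$ in a free product of copies of $M$.

For an $(n+1)$-simplex $\sigma$, let $K_\sigma\subseteq K_n$ be the
fundamental group of $T(\partial\sigma)$, and let $T(\sigma)$ be the
mapping cylinder of the map $T(\partial\sigma)\to BC_n$ which induces
$K_\sigma\subseteq C_n$. A separate copy of $BC_n$ is used for each
$\sigma$. For connected $Z\subseteq Y^{(n+1)}$, the space $T(Z)$ is a
star-shaped graph of aspherical spaces with center $T(Z^{(n)})$ and
$\pi_1$-injective edge maps. It is therefore aspherical, and it is
$\pi_1$-injective in $T(Y^{(n+1)})$ by the normal form theorem for
amalgams.

Let $C_{n+1}$ be obtained from $C_n$ by amalgamating, for each
$\sigma$, the group $K_\sigma\times M_\sigma$ along $K_\sigma$, where
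$M_\sigma$ is a copy of $M$. It is acyclic by the Mayer--Vietoris
sequence. It retracts onto $C_n$ with kernel a free product of
conjugates of the $M_\sigma$, so it is $M$-indicable. Choose
$1\neq m_\sigma\in M_\sigma$, and extend $K_n\subseteq C_n$ to
$K_{n+1}\to C_{n+1}$ by sending the copy of $C_n$ indexed by $\sigma$
to $m_\sigma C_nm_\sigma^{-1}$. Reduced words go to reduced words, so
this map is injective. This completes the induction.

The space $T(Y)$ is aspherical. Its fundamental group $K$ lies in
$\bigcup C_n$, which the retractions embed in $\prod C_n$. Hence $K$
is $M$-indicable. Finally there is a map $T(Y)\to Y$ carrying each
$T(\sigma)$ into $\sigma$. Since $T$ preserves unions and
intersections and each $T(\sigma)$ is acyclic, this map is a homology
equivalence.
\end{proof}

\section{Two amalgams of wreath products}

We fix the following data:
\begin{itemize}
\item a block $M$ and elements $m,m'\in M$ with $c=[m,m']\neq1$;
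\item an $M$-indicable group $K$ with $\Hom(K,\Z)=0$;
\item a group $\Gamma$ which is either trivial or a block;
\item an infinite cardinal $\kappa\geq|K|$.
\end{itemize}
A non-trivial $\Gamma$ is needed only in Section~8.

We first adjoin to $K$ solutions of equations with exponent sum one,
as is done in the study of homology localization \cite{FOS}. Put
$K^0=K$. Let $K^{j+1}$ be the free product of $K^j$ with a free group
having one new generator $z$ for each pair $(a,b)$ of elements of
$K^j$, and put $r_z=R(z;a,b)$. Let $K^\sharp=\bigcup K^j$, and let
$Q$ be its quotient by the normal closure of all the $r_z$. By
construction $Q$ is saturated. The classes of the $r_z$ form a basis
of a free complement to $H_1(K)$ in $H_1(K^\sharp)$. Hence
$H_1(Q)\cong H_1(K)$ and $\Hom(Q,\Z)=0$.

For $i=1,2,3,4$ let $F_i$ be a free group with a basis of cardinality
$\kappa$, containing a distinguished element $t_i$. Let $M_i$ be a
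copy of $M$, with elements $m_i$ and $c_i$ corresponding to $m$ and
$c$. Put $\Lambda_1=K^\sharp*F_1$ and $\Lambda_i=F_i$ for $i>1$, and
form the restricted wreath products
$$
X_i=M_i\wr\Lambda_i=
\Big(\bigoplus_{\lambda\in\Lambda_i}\lambda M_i\lambda^{-1}\Big)
\rtimes\Lambda_i .
$$
They are $M$-indicable. The projection $X_i\to\Lambda_i$ is a
homology equivalence because the base group is acyclic. Finally put
$Z_1=X_1*\Gamma$, $Z_i=X_i$ for $i>1$, and
$$
W=Z_1*Z_2,\qquad W'=Z_3*Z_4 .
$$
As $\Lambda_i$ is torsion-free, none of its non-trivial elements
centralizes a non-trivial element of the base group. So $\Lambda_i$
is malnormal in $X_i$. Free factors being malnormal,
$\langle t_i\rangle$ is malnormal in $Z_i$.

We now define a labelled graph $\Delta$ for $W$. A graph $\Delta'$
for $W'$ is defined in the same way, with the indices $3,4$ in place
of $1,2$, except where a difference is indicated.

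\medskip

\noindent{\it The graphs.} By \cite{VPH} and \cite{HP} there is a
simple undirected graph $\calR$ with $\kappa$ vertices whose only
endomorphism is the identity. It has no isolated vertex, so it has
$\kappa$ edges. The {\it relators} of $\Delta$ are the basis elements
of $F_1$ and $F_2$ other than $t_1,t_2$, together with the $r_z$.
Those of $\Delta'$ are the basis elements of $F_3$ and $F_4$ other
than $t_3,t_4$.

The {\it nodes} of $\Delta$ are the base vertex $o$, two leaves
$l_1,l_2$, and the vertices of $\calR$. They have type $1$, except
for $l_2$. They are joined by the following {\it arcs}, that is,
paths with pairwise disjoint interiors:
\begin{itemize}
\item a {\it rigid arc} for each edge of $\calR$;
\item two {\it spokes} from $o$ to each vertex of $\calR$;
\item a {\it stalk} from $o$ to $l_1$ and a stalk from $o$ to $l_2$;
\item two loops at $o$, called {\it fuses};
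\item a {\it relator loop} at $o$ for each relator;
\item an {\it extra loop} at $o$ for each $1\neq\gamma\in\Gamma$.
\end{itemize}
Their lengths are as follows, where $n\geq10$ is an even integer
which depends only on $M$ and is large enough for the labelling
below.
$$
\begin{array}{c|cccc}
 &\mbox{rigid arcs}&\mbox{first stalk}&\mbox{second stalk}&
 \mbox{other arcs}\\ \hline
\Delta & n & n+2 & n+3 & n+8\\
\Delta' & n+4 & n+6 & n+7 & n+8
\end{array}
$$

\medskip

\noindent{\it The labels.} Put $C_{l_i}=\langle t_i\rangle$ and
$\xi(l_i,e)=1$. All other groups $C_v$ are trivial. Label the wedge
of the two fuses as in Example~\ref{balanced}, using $c_1$ and $c_2$.

Orient the remaining arcs, and write $p_\lambda=\lambda
m_i\lambda^{-1}$ for $1\neq\lambda\in F_i$. At an end $(v,e)$ of such
an arc, with $v$ not a leaf, put $\xi(v,e)=p_\lambda$. At an interior
vertex put $\xi=1$ on the incoming edge and $\xi=p_\lambda x$ on the
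outgoing edge, and call $p_\lambda x$ the {\it letter} of the vertex.
Here $\lambda\in F_i$, where $i$ is the type of the vertex. As a rule
$x=1$ and no $\lambda$ is used twice. The exceptions are these.
\begin{itemize}
\item On the relator loop of $r$, one letter is $p_\lambda r$. On the
extra loop of $\gamma$ in $\Delta$, one letter is $p_\lambda\gamma$.
The extra loops of $\Delta'$ follow the rule.
\item An arc may {\it record} a non-trivial element
$x\in M_i\cup\Lambda_i$. This means that three successive interior
vertices of type $i$ have letters
$p_\lambda,\ p_\lambda x,\ p_\lambda x^{-1}$, with a common $\lambda$
used nowhere else. Each rigid arc records one element, and every
non-trivial element of $M_i\cup\Lambda_i$, for $i=1,2$, is recorded
on a rigid arc. The stalk to $l_i$ records $t_i$ and, if $M$ is
finitely generated, a finite generating set of $M_i$.
\end{itemize}
On the stalks we take the $\lambda$ to be positive powers of $t_1$
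and $t_2$. Elsewhere we take them among the other basis elements of
$F_1$ and $F_2$. The labelled subgraph $\Delta_0$ formed by the
stalks and the fuses is chosen once and for all, independently of
$K$, $\Gamma$, and $\kappa$.

\begin{lemma}
\label{star}
The graphs $\Delta$ and $\Delta'$ satisfy $(*)$.
\end{lemma}

\begin{proof}
The labels of type $i$ have the forms
\begin{equation}
\label{forms}
t_i^k,\qquad c_i^k,\qquad p_\lambda^{-1}p_\mu,\qquad
(p_\lambda x)^{\pm1},
\end{equation}
where $k\neq0$, $\lambda\neq\mu$, and
$x\in M_i\cup\Lambda_i\cup\Gamma$. The first form occurs at a leaf,
the second between two edges of fuses, and the third between two
other edges at a node. The last occurs at the interior vertices of
the arcs other than fuses and, with $x$ a power of $c_i$, between a
fuse and another arc at $o$. The expression in (\ref{forms})
determines the turn, by construction and by Example~\ref{balanced}.

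It remains to see that distinct expressions give distinct non-trivial
elements. For those involving an element $1\neq x\in\Gamma$ this
follows from the normal form in $X_1*\Gamma$. The other labels lie in
$X_i$. Those outside the base group are $t_i^k$, $p_\lambda x$, and
$(p_\lambda x)^{-1}$ with $1\neq x\in\Lambda_i$. Their components in
the base group are, respectively, trivial, a single entry $m_i$, and
a single entry $m_i^{-1}\neq m_i$. The labels in the base group have,
away from the coordinate $1$, no entry for $c_i^k$, two entries
$m_i^{-1}$ and $m_i$ for $p_\lambda^{-1}p_\mu$, and one entry
$m_i^{\pm1}$ for $(p_\lambda x)^{\pm1}$ with $x\in M_i$. In each case
the parameters can be read off from the element.
\end{proof}

By Lemma~\ref{labelled} we obtain malnormal subgroups $U\subseteq W$
and $U'\subseteq W'$. The group $U$ is free, with a basis
$\calB_0\cup\calB_1\cup\calB_2$ described as follows.
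\begin{itemize}
\item $\calB_0$ consists of the values $u_1,u_2$ of the fuses and of
a basis for the fundamental group of the union of the rigid arcs and
the spokes.
\item $\calB_1$ consists of the values of the relator loops and of
the conjugates $\tau_1,\tau_2$ of $t_1,t_2$ by the values of the
stalks.
\item $\calB_2$ consists of the values of the extra loops.
\end{itemize}
The projection $W\to\Lambda_1*\Gamma*\Lambda_2$ kills $\calB_0$. It
sends $\tau_i$ to $t_i$, the relator loop of $r$ to $r$, and the
extra loop of $\gamma$ to $\gamma$. The group $U'$ has a similar
basis $\calB'_0\cup\calB'_1\cup\calB'_2$, containing
$u_3,u_4,\tau_3,\tau_4$, with the difference that the projection also
kills $\calB_2'$. The sets $\calB_0,\calB_1,\calB_0',\calB_1'$ all
have cardinality $\kappa$. We identify $U$ with $U'$ by means of
bijections $\calB_0\to\calB_1'$, $\calB_1\to\calB_0'$, and
$\calB_2\to\calB_2'$ under which
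\begin{equation}
\label{glue}
u_1=\tau_3,\qquad u_2=\tau_4,\qquad \tau_1=u_3,\qquad \tau_2=u_4 ,
\end{equation}
and we define
$$
G=W*_UW' .
$$
Its action on the Bass--Serre tree $T_G$ is $1$-acylindrical, with
free edge stabilizers. Let $N$ be the normal closure of
$M_1,\dots,M_4$ in $G$, and let
$U_0=\langle u_1,u_2,\tau_1,\tau_2\rangle$.

\begin{proposition}
\label{G}
\begin{enumerate}[\rm (a)]
\item The group $G$ is tame, has cardinality $\kappa$, and is
generated by $X_1,\dots,X_4$. The centralizer of $U_0$ in $G$ is
trivial.
\item We have $G/N\cong Q$, and $\Hom(G/N,G)=1$.
\item The map $H_*(K)\to H_*(G)$ is split injective, and it is
bijective if $\Gamma=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tameness follows by repeated use of Proposition~\ref{tame}. The value
of the extra loop of $\gamma$ has the form $w\gamma w'$ with
$w,w'\in X_1*X_2$, and it lies in $W'=X_3*X_4$. So the $X_i$
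generate $G$. By Lemma~\ref{tree}(c) the centralizer of $U_0$ lies in
the free group $U$, where it is trivial. This proves (a).

Modulo $N$, the identification of $U$ with $U'$ kills exactly the
$t_i$, the relators, and $\Gamma$. What is left is $Q$, and (b)
follows from (\ref{null}).

For $j\geq2$ we have $H_j(W)=H_j(K)$ and $H_j(W')=H_j(U)=0$. The map
$H_1(U)\to H_1(W)\oplus H_1(W')$ kills $\calB_2$ and sends
$\calB_0\cup\calB_1$ bijectively to a basis of a free complement of
$H_1(K)$. By the Mayer--Vietoris sequence, $H_j(K)\to H_j(G)$ is
bijective for $j\neq2$, and for $j=2$ it is injective with cokernel
free abelian on $\calB_2$.
\end{proof}

Suppose now that $M$ has a finite classifying space. Choose $d$ such
that every $\lambda$ used on a stalk is of the form $t_i^k$ with
$1\leq k\leq d$, and consider the truncated wreath products
$$
E_i=\langle\,M_i,t_i\mid [M_i,t_i^kM_it_i^{-k}]=1,\ 1\leq k\leq d\,\rangle .
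$$
The labels of $\Delta_0$ and $\Delta_0'$ can be read in these groups,
and $(*)$ holds because it holds after mapping $E_i$ to $X_i$. Hence
$U_0$ embeds in both $E_1*E_2$ and $E_3*E_4$. Using (\ref{glue}) we
define
$$
E=(E_1*E_2)*_{U_0}(E_3*E_4).
$$
This group does not depend on $K$, $\Gamma$, or $\kappa$. The maps
$E_i\to X_i$ induce a homomorphism $\eta:E\to G$ which is the
identity on $U_0$.

\begin{proposition}
\label{E}
The group $E$ is acyclic and has a finite classifying space.
\end{proposition}

\begin{proof}
The group $E_i$ is the HNN extension of $M^{d+1}$ along the shift
$M^d\times1\to1\times M^d$. It therefore has a finite classifying
space and the homology of a circle, with $H_1$ generated by $t_i$. It
follows that $E$ has a finite classifying space. The fuses are
null-homologous on their own side, so by (\ref{glue}) the map
$H_1(U_0)\to\bigoplus_iH_1(E_i)$ is an isomorphism. The
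Mayer--Vietoris sequence shows that $E$ is acyclic.
\end{proof}

\section{Realizing all homology types}

We classify at the same time the homomorphisms from $G$ and from $E$
to $G$. Let $S$ be one of these two groups, the second being allowed
only when $M$ has a finite classifying space.
\begin{itemize}
\item If $S=G$, let $S_i=X_i$, let $\eta$ be the identity, and let
$\Delta_S,\Delta_S'$ be $\Delta,\Delta'$ without their extra loops.
\item If $S=E$, let $S_i=E_i$, let $\eta$ be as above, and let
$\Delta_S=\Delta_0$ and $\Delta_S'=\Delta_0'$.
\end{itemize}
In both cases $S$ is generated by the $S_i$. The graphs $\Delta_S$
and $\Delta'_S$ are labelled in $S_1*S_2$ and $S_3*S_4$, and they
define the same subgroup $U_S$ of $S$. In the next two lemmas
$\theta:S\to G$ is any non-trivial homomorphism.

\begin{lemma}
\label{survive}
The homomorphism $\theta$ kills no $t_i$, no $c_i$, and no label of
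$\Delta_S$ or $\Delta_S'$. Moreover $N$ is the normal closure of
$t_1$ in $G$.
\end{lemma}

\begin{proof}
Since $M_i$ is perfect and commutes with $t_iM_it_i^{-1}$, killing
$t_i$ kills $M_i$, and with it $c_i$. By Example~\ref{balanced} and
(\ref{glue}), killing $c_1$ or $c_2$ kills $t_3$ and $t_4$, and
killing $c_3$ or $c_4$ kills $t_1$ and $t_2$. So the eight elements
$t_i,c_i$ have the same normal closure, which is $N$ if $S=G$ and is
$E$ if $S=E$. By Proposition~\ref{G}(b), $\theta$ kills none of them.
As $G$ is torsion-free, it kills none of their non-trivial powers.

Consider the other labels in (\ref{forms}). If $\theta$ kills
$p_\lambda^{-1}p_\mu$, or $p_\lambda x$ with $x\in M_i$, then
$\theta(p_\lambda)$ centralizes $\theta(\lambda M_i\lambda^{-1})$,
and so $\theta(c_i)=1$. If $\theta$ kills a label $p_\lambda x$ with
$1\neq x\in\Lambda_i$, then $\theta(x)$ centralizes $\theta(M_i)$.
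Since $M_i$ commutes with $xM_ix^{-1}$ (for $S=E$ we have
$x=t_i^{\pm1}$), again $\theta(c_i)=1$. Both cases are impossible.
\end{proof}

\begin{lemma}
\label{fixed}
Let a subgroup $J$ of $G$ act $1$-acylindrically on a tree, with free
edge stabilizers.
\begin{enumerate}[\rm (a)]
\item If $\theta(S_i)\subseteq J$, then $\theta(S_i)$ fixes a vertex
$v_i$, and $\Fix(\theta(c_i^k))=\{v_i\}$ for all $k\neq0$.
\item If $\theta(S)\subseteq J$, then $v_1=v_2$ and $v_3=v_4$, and
these two vertices are equal or adjacent. They are equal if the edge
stabilizers are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $S_i$ is generated by $M_i$ and by elements $\lambda$ such
that $M_i$ commutes with $\lambda M_i\lambda^{-1}$. Apply
Lemma~\ref{tree}(d) to $\theta(c_i^k)$ and the non-trivial perfect
group $\theta(\lambda M_i\lambda^{-1})$. It shows that all the
elements $\theta(c_i^k)$ and $\theta(\lambda c_i\lambda^{-1})$ have
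the same unique fixed vertex $v_i$, and that
$\theta(\lambda M_i\lambda^{-1})$ fixes it. Hence $\theta(\lambda)$
and $\theta(M_i)$ fix $v_i$, which proves (a).

Suppose that $v_1\neq v_2$. By (a), an alternating product of
non-trivial powers of $\theta(c_1)$ and $\theta(c_2)$ of positive
even length is hyperbolic, its axis being a union of translates of
$[v_1,v_2]$. Thus $\theta(u_1)$ is hyperbolic. But $u_1=\tau_3$ is
conjugate to $t_3$, whose image is elliptic. So $v_1=v_2$, and
likewise $v_3=v_4$. The non-trivial element
$\theta(\tau_1)=\theta(u_3)$ fixes both vertices, and the rest of (b)
follows.
\end{proof}

\begin{proposition}
\label{rigid}
Every non-trivial homomorphism $\theta:S\to G$ has the form
$\theta(s)=a\eta(s)a^{-1}$ for a unique $a\in G$.
\end{proposition}

\begin{proof}
{\it Step 1: $\theta(S)$ fixes no vertex of $T_G$.} Otherwise it is
conjugate into $W$ or $W'$. Applying Lemma~\ref{fixed}(b) to the
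trees of the free product decompositions, we see that it is conjugate
into some $X_j$ or into $\Gamma$. As $X_j$ is $M$-indicable, there is
a non-trivial homomorphism $\theta'$ from $S$ to a block, $M_1$ or
$\Gamma$, which is contained in $G$. By Lemma~\ref{survive},
$\theta'(c_1)\neq1$. This element centralizes the non-trivial perfect
group $\theta'(t_1M_1t_1^{-1})$, which cannot happen in a block.

By Lemma~\ref{fixed}(b), the images of $S_1*S_2$ and $S_3*S_4$
therefore fix the two ends of an edge of $T_G$. After conjugating
$\theta$ we may assume that one of them lies in $W$ and the other in
$W'$, so that $\theta(U_S)\subseteq U$. Let $W^*$ be the factor which
contains $\theta(S_1*S_2)$, and let $\Delta^*$ be its labelled graph.

\smallskip

{\it Step 2: a map of trees.} By Lemma~\ref{fixed}(a), $\theta(S_1)$
and $\theta(S_2)$ fix vertices $w_1$ and $w_2$ of $T_{W^*}$. If
$w_1=w_2$, then $\theta(u_1)$ is a non-trivial element of $U$ which
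is elliptic in $T_{W^*}$. It is then conjugate in $W^*$ to a
non-trivial power of some $t_j$, and so is non-zero in $H_1(W^*)$.
This is absurd, since $u_1$ lies in the commutator subgroup of
$S_1*S_2$. Hence the distance $\ell$ from $w_1$ to $w_2$ is positive.

Let $f:T_{S_1*S_2}\to T_{W^*}$ be the $\theta$-equivariant map which
stretches each edge $g$ over the segment $\theta(g)[w_1,w_2]$. If
$y\in S_i$ is a label of $\Delta_S$, then $\theta(y)$ fixes $w_i$,
and it fixes no edge by Lemma~\ref{survive}. The segments $[w_1,w_2]$
and $\theta(y)[w_1,w_2]$ thus meet only in $w_i$. So $f$ is locally
injective, hence injective, on $\widetilde\Delta_S$.

Every edge of $\widetilde\Delta_S$ lies on the axis of a hyperbolic
element $u\in U_S$. Indeed the axis of $\tau_1\tau_2$ covers the
stalks, and every other edge of $\Delta_S$ lies on a cycle. The map
$f$ sends the axis of $u$ onto the axis of $\theta(u)\in U$.
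Therefore $f(\widetilde\Delta_S)\subseteq\widetilde\Delta^*$.

\smallskip

{\it Step 3: $\ell=1$.} Choose a turn $(g,gc_1^k)$ of
$\widetilde\Delta_S$ lying over a fuse. The element
$\theta(gc_1^kg^{-1})$ carries the segment $f(g)$ to $f(gc_1^k)$, and
both segments lie in $\widetilde\Delta^*$. If $\ell\geq2$, they
contain turns, so this element belongs to $U$ by
Lemma~\ref{labelled}(b). Then $\theta(c_1^k)$ fixes an edge of $T_G$,
contrary to Lemma~\ref{fixed}(a).

\smallskip

{\it Step 4: the induced map of graphs.} Now $f$ is a simplicial
embedding $\widetilde\Delta_S\to\widetilde\Delta^*$, and by
equivariance it induces a map $\bar f:\Delta_S\to\Delta^*$. In both
trees the lifts of nodes are exactly the vertices of valence at least
three. So $f$ sends a lift of an arc to a concatenation of lifts of
arcs. All arcs have lengths between $n$ and $n+8<2n$, and hence
$\bar f$ sends each arc onto a single arc of the same length.

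The lengths of the stalks show that $\Delta^*=\Delta$ and that each
stalk is sent to itself. Their only common vertex $o$ is then fixed,
so $\bar f$ is the identity on the stalks. If $S=G$, then $\bar f$
sends rigid arcs to rigid arcs and induces an endomorphism of
$\calR$. It is therefore the identity on the rigid arcs as well.

\smallskip

{\it Step 5: conclusion.} Let $a\in W$ be the edge $[w_1,w_2]$, so
that $f(g)=\theta(g)a$. A turn with label $y$ is sent by $f$ to a
turn with label $a^{-1}\theta(y)a$. By Step 4 we have
$a^{-1}\theta(y)a=\eta(y)$ for every letter $y$ on a stalk or on a
rigid arc of $\Delta_S$. The same equality then holds for the
elements recorded on these arcs, which generate $S_1$ and $S_2$.

The same argument gives $a'\in W'$ with $a'^{-1}\theta(y)a'=\eta(y)$
on $S_3$ and $S_4$. The element $a^{-1}a'$ centralizes $U_0$, so
$a=a'$ by Proposition~\ref{G}(a). This proves the existence of $a$.
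Uniqueness also follows from the triviality of the centralizer
of~$U_0$.
\end{proof}

\begin{theorem}
\label{main}
There is an acyclic group $E$ with a finite classifying space such
that, for every connected CW-complex $Y$, the following are
equivalent:
\begin{enumerate}[\rm (a)]
\item $H^1(Y;\Z)=0$;
\item $Y$ has the homology type of $B(LE)$ for some localization
functor $L$ in the category of groups;
\item $Y$ has the homology type of a localization of the space $BE$;
\item $Y$ has the homology type of a localization of some acyclic
space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the block of Lemma~\ref{finiteblock} and $E$ the
corresponding group of Proposition~\ref{E}. Assume (a).
Proposition~\ref{KT} gives an $M$-indicable group $K$ and a homology
equivalence $BK\to Y$, so that $\Hom(K,\Z)=0$. Construct $G$ with
$\Gamma=1$. By Proposition~\ref{G}(c), $BK\to BG$ is a homology
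equivalence. By Proposition~\ref{rigid}, each of $\Hom(G,G)$ and
$\Hom(E,G)$ consists of the trivial map and of one free orbit under
conjugation, that of the identity and that of $\eta$ respectively.
Hence $\eta:E\to G$ is a localization, which proves (b).

We saw in Section~2 that (b) implies (c). Clearly (c) implies (d),
and (d) implies (a) by Proposition~\ref{obstruction}.
\end{proof}

\begin{corollary}
\label{sequences}
A sequence $A_1,A_2,\dots$ of abelian groups is the reduced homology
of a localization of an acyclic group if and only if
$\Hom(A_1,\Z)=0$. An abelian group $A$ is the abelianization of a
localization of a perfect group if and only if $\Hom(A,\Z)=0$.
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{obstruction}.
Conversely, realize a free resolution of each $A_n$ by attaching
$(n+1)$-cells to a wedge of $n$-spheres, and let $Y$ be the wedge of
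these complexes. Then $H_n(Y)\cong A_n$ and
$H^1(Y;\Z)\cong\Hom(A_1,\Z)$, so Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}
Every simply connected CW-complex $Y$ is homotopy equivalent to the
plus construction of a localization of $BE$.
\end{corollary}

\begin{proof}
The groups $K$ and $G$ in the proof of Theorem~\ref{main} are then
perfect. The induced maps $Y\leftarrow BK^+\to BG^+$ are homology
equivalences between simply connected spaces.
\end{proof}

\section{The universal acyclic group}

For $g\geq1$, let $\calH_g$ be the union of the chain of free groups
$\Z=F^0\subset F^1\subset\cdots$ in which each basis element of $F^j$
becomes a product of $g$ commutators of its own $2g$ basis elements
of $F^{j+1}$. These groups are among the free factors of $\F$
\cite{BC}, and $\calH_1=\calH$. The second assertion below belongs to
the study of grope groups by Cencelj, Eda, and Vavpeti\v{c}
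\cite{CEV}; we include a proof of the case we need.

\begin{lemma}
\label{gropes}
The groups $\calH_g$ are blocks, and $\Hom(\calH,\calH_2)=1$.
\end{lemma}

\begin{proof}
The group $\calH_g$ is locally free and perfect, hence acyclic. The
inclusion $F^j\subset F^{j+1}$ is a free product of inclusions of
maximal cyclic subgroups in free groups. These are malnormal, so
$F^j$ is malnormal in $F^{j+1}$, and hence in $\calH_g$. Thus
non-trivial elements have cyclic centralizers, and $\calH_g$ is tame
by Proposition~\ref{tame}.

Let $g=2$. We claim that if $x,y\in F^{j+1}$ and $1\neq[x,y]\in F^j$,
then $x,y\in F^j$. The group $F^{j+1}$ is the fundamental group of
the aspherical complex obtained from a bouquet of circles $BF^j$ by
gluing to each circle a surface of genus two along its boundary.
Since $\langle x,y\rangle$ is free of rank two, the pair $x,y$ is
represented by a $\pi_1$-injective map from a one-holed torus $\Sigma$
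which sends $\partial\Sigma$ to $BF^j$. In each genus two surface
choose an interior curve parallel to the boundary. By a homotopy
relative to $\partial\Sigma$, make the map transverse to these
curves, with as few circles as possible in their preimage. None of
these circles bounds a disc.

If there is such a circle, some complementary piece $\Sigma'$ of
$\Sigma$ maps $\pi_1$-injectively to a one-holed surface of genus
two, boundary going to boundary. By Nielsen's theorem
\cite[Theorem~13.1]{Hem}, either this map of pairs is homotopic to a
covering, or $\Sigma'$ is an annulus and the map can be pushed into
the boundary. The first case is excluded because
$\chi(\Sigma')\geq-1>-3$, and the second by minimality. So the map
avoids the curves, and the claim follows.

Now suppose that $\psi:\calH\to\calH_2$ and $1\neq\psi(x_k)\in F^j$.
By repeated use of the claim, $\psi(x_{2k})$ and $\psi(x_{2k+1})$ are
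non-trivial elements of $F^j$. Continuing in this way we obtain a
non-trivial perfect subgroup of the free group $F^j$, which is
impossible.
\end{proof}

From now on $G$ is the group of Section~6 for $M=\calH_2$,
$\Gamma=\calH$, any admissible $K$, and a cardinal $\kappa\geq|K|$
with $\kappa^{\aleph_0}=\kappa$.

\begin{lemma}
\label{centralizers}
The image of every non-trivial homomorphism $\calH\to G$ has trivial
centralizer in $G$. So has the base group of $X_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tree}(c) to $T_G$ and then to the trees of the free
products. It shows that the centralizer of a non-trivial element of
$G$ is cyclic, or else is conjugate to the centralizer of a
non-trivial element within some $X_j$ or within $\Gamma$. In $\Gamma$
such centralizers are cyclic. Since $X_j$ is $\calH_2$-indicable,
Lemma~\ref{gropes} gives $\Hom(\calH,X_j)=1$. This proves the first
assertion.

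The same argument shows that the centralizer of $c_2$ lies in $X_2$.
In $X_2$ the base group has trivial centralizer, because $M$ has
trivial center.
\end{proof}

Let $(\phi_i)_{i\in I}$ be representatives of the conjugacy classes
of non-trivial homomorphisms $\calH\to G$. The set $I$ is non-empty,
as $\calH=\Gamma\subseteq G$, and $|I|\leq\kappa$. Let
$\phi=(\phi_i):\calH\to G^I$. For $J\subseteq I$, let
$\delta_J:G\to G^I$ be the map which is the identity in the
coordinates in $J$ and is trivial in the others. Define $\Pi$ to be
the normal subgroup of $G^I$ generated by $N^I$, by $\phi(\calH)$,
and by all the $\delta_J(G)$.

\begin{proposition}
\label{product}
Every non-trivial homomorphism $\theta:\Pi\to G$ is a coordinate
projection followed by an inner automorphism.
\end{proposition}

\begin{proof}
Each factor $\delta_{\{i\}}(G)$ is a direct factor of $\Pi$. If
$\theta$ is non-trivial on one of them, then $\theta\delta_{\{i\}}$
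is an inner automorphism by Proposition~\ref{rigid}. The
complementary factor maps to the center of $G$, which is trivial, and
we are done. We assume therefore that $\theta$ kills all elements of
finite support, and show that it is trivial.

Suppose first that $\theta\delta_I$ is non-trivial. After conjugation
we may assume that it is the identity. Choose an injection
$\nu:I\to F_2$. Since $F_2\subseteq N$, we can view $\nu$ as an
element of $\Pi$. Put $y=\nu\,\delta_I(m_2)\,\nu^{-1}$. For each $b$
in the base group of $X_2$, the commutator $[y,\delta_I(b)]$ has
finite support. So $\theta(y)$ centralizes this base group, and it is
trivial by Lemma~\ref{centralizers}. But $\theta(y)$ is conjugate to
$m_2\neq1$. This contradiction shows that $\theta\delta_I$ is
trivial.

For $J\subseteq I$, the maps $\theta\delta_J$ and
$\theta\delta_{I\setminus J}$ have commuting images and trivial
product. So $\theta\delta_J$ has abelian image, and it is trivial by
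Proposition~\ref{rigid}. All of this applies equally to the composite
of $\theta$ with conjugation by an element of $G^I$. Hence $\theta$
kills every $G^I$-conjugate of every $\delta_J(G)$.

Next let $g=(g_i)\in N^I$. By Lemma~\ref{survive} each $g_i$ is a
product of conjugates of $t_1^{\pm1}$. Partition $I$ into sets $I_k$,
$k\in\N$, according to the finite sequence of signs in such a
product, and write $k(i)=k$ for $i\in I_k$. The element which agrees
with $g$ on $I_k$ and is trivial elsewhere is a product of
$G^I$-conjugates of $\delta_{I_k}(t_1)^{\pm1}$, so $\theta$ kills it.
Consequently the homomorphism
$$
\Z^\N\longrightarrow G,\qquad
(a_k)\longmapsto\theta\big((g_i^{a_{k(i)}})_{i\in I}\big)
$$
factors through $\Z^\N/\bigoplus_\N\Z$. This abelian group has no
non-zero homomorphism to $\Z$, by Specker's theorem \cite{Spe}. By
(\ref{null}) our homomorphism is trivial, and so $\theta(g)=1$.

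Thus $\theta$ factors through the normal subgroup $\Pi/N^I$ of the
saturated group $Q^I$. If $a$ and $b$ lie in a normal subgroup, so
does any solution of $R(z;a,b)=1$, because $z$ has exponent sum one.
Hence $\Pi/N^I$ is saturated. It is generated by quotients of $\calH$
and of $Q$, so it has no non-zero homomorphism to $\Z$. By
(\ref{null}), $\theta$ is trivial.
\end{proof}

\begin{theorem}
\label{universal}
Let $H$ be $\calH$ or $\F$, and let $A_1,A_2,\dots$ be abelian
groups. There is a localization functor $L$ such that $A_n$ is a
direct summand of $H_n(LH)$ for all $n\geq 1$ if and only if
$\Hom(A_1,\Z)=0$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{obstruction}. Assume
that it holds. Proposition~\ref{KT}, applied to the complex $Y$ in
the proof of Corollary~\ref{sequences}, gives an $\calH_2$-indicable
group $K$ with $H_n(K)\cong A_n$. Form $G$ and $\phi:\calH\to\Pi$ as
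above. By Proposition~\ref{G}(c), $A_n$ is a direct summand of
$H_n(G)$.

By Lemma~\ref{centralizers}, each non-trivial homomorphism
$\calH\to G$ is the conjugate of $\phi_i$ by $a$ for a unique pair
$(i,a)\in I\times G$. Together with Proposition~\ref{product} this
shows that $\Hom(\Pi,G)\to\Hom(\calH,G)$ is bijective. So $G$ is
$\phi$-local. Put $L=L_\phi$. Since $G$ is a retract of $\Pi$, the
group $G\cong LG$ is a retract of $L\Pi\cong L\calH$. In turn
$L\calH$ is a retract of $L\F$, because $\calH$ is a free factor of
$\F$. Hence $H_n(G)$, and with it $A_n$, is a direct summand of
$H_n(LH)$.
\end{proof}

By Section~2 the same statement holds for the localizations of the
spaces $B\calH$ and $B\F$. We do not know which sequences occur as
the whole homology of a localization of $\F$, nor how to characterize
the perfect groups which, like $V$, have only perfect localizations.

\end{document}
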